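\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\LL{\mathcal L}
\def\ep{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ngt}{neg}

\begin{document}

\title[Spherical colorings are optimal]{Spherical colorings are optimal in high-dimensional Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of $\R^n$ is spherical if the color of a point depends only on its distance from the origin. Such colorings have been the standard source of negative results in Euclidean Ramsey theory since 1973. We prove that in high dimensions no coloring does better. More precisely, let $A_1,\ldots,A_r$ be finite sets, each affinely equivalent to a set with algebraic coordinates. If every $\R^n$ has an $r$-coloring in which, for each $i$, no congruent copy of $A_i$ has color $i$, then every $\R^n$ has a spherical coloring with this property. The same holds for arbitrary finite sets when $\sum x_i^2$ is replaced by $\sum x_i\otimes x_i\in\R\otimes_\Q\R$. As an application, for every odd $r$ we obtain a set which is $r$-Ramsey but not $(r+1)$-Ramsey.
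\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\
\medskip

Euclidean Ramsey theory was founded by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{E}. A {\em configuration} is a non-empty finite subset of a Euclidean space, and a {\em copy} always means a congruent copy. One writes
$$\R^n\to(A_1,\ldots,A_r)$$
if every coloring of $\R^n$ with colors $1,\ldots,r$ contains, for some $i$, a copy of $A_i$ in color $i$. Colorings need not be measurable. A configuration $A$ is {\em $r$-Ramsey} if this holds with $A_1=\cdots=A_r=A$ for some $n$, and {\em Ramsey} if it is $r$-Ramsey for all $r$. By $\ell_m$ we denote $m$ collinear points with consecutive distances $1$.

A coloring is {\em spherical} if it has the form $x\mapsto\chi(|x|^2)$, where $\chi$ is a coloring of $\R$. For example, a copy $x_0,x_1,x_2$ of $\ell_3$ satisfies $|x_0|^2-2|x_1|^2+|x_2|^2=2$. Hence it is never monochromatic for the coloring $\lfloor|x|^2\rfloor \bmod 4$, whatever the dimension.

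\medskip

\noindent{\bf Theorem} {\em (Erd\H{o}s et al.)} \cite{E}
{\em Every Ramsey configuration lies on a sphere. For every $n$, there are spherical colorings of $\R^n$ with $4$, $3$ and $2$ colors which contain no monochromatic copy of $\ell_3$, $\ell_4$ and $\ell_6$ respectively.}

\medskip

Conlon and Wu \cite{CW} used spherical colorings to find an $m$ with $\R^n\not\to(\ell_3,\ell_m)$ for all $n$. Conlon and F\"uhrer \cite{CF} replaced $\ell_3$ by any set that does not lie on a sphere. Explicit spherical colorings give the following.

\medskip

\noindent{\bf Theorem} {\em (Currier-Moore-Yip)} \cite{CMY}
{\em For every $n$, one has $\R^n\not\to(\ell_3,\ell_{20})$.}

\medskip

In the positive direction, simplices are Ramsey by Frankl and R\"odl \cite{FR}, and so are sets with a transitive solvable group of isometries by K\v{r}\'{\i}\v{z} \cite{Kr}. The Ramsey configurations were recently classified in a preprint of OpenAI \cite{O}, by a tensor condition over the field of coordinates. Particular lines and small configurations are studied by Fourier methods in the work of Hoff, Hu and Liu \cite{HHL}.

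The classification tells us whether some finite number of colors avoids a configuration in all dimensions. The problem of {\em how many} colors are needed, which goes back to \cite{E}, is different, as is its off-diagonal version. Spherical colorings give upper bounds, and the question is whether other colorings can improve on them. We show that for a large class of configurations they cannot, and we identify an optimal class of colorings for all configurations.

\subsection{Main results}\
\medskip

A configuration is {\em of algebraic type} if it is the image of a set with real algebraic coordinates under an injective real affine map. Its distances need not be algebraic. The sets $\ell_m$, all parallelograms and all finite subsets of lattices are of algebraic type.

\begin{thm}\label{thm-sph}
Let $A_1,\ldots,A_r$ be configurations of algebraic type. The following are equivalent.
\begin{enumerate}
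\item $\R^n\to(A_1,\ldots,A_r)$ for some $n$.
\item For some $n$, every spherical $r$-coloring of $\R^n$ contains a copy of some $A_i$ in color $i$.
\item For every $r$-coloring of $\R$ there are $i$ and an affine function $\lambda$ such that all the numbers $|a|^2+\lambda(a)$, $a\in A_i$, have color $i$.
\end{enumerate}
\end{thm}

Condition (3) concerns inhomogeneous linear equations in $\R$, and it can often be checked by hand.

\begin{cor}\label{cor-lines}
For all sufficiently large $n$,
$$\R^n\to(\ell_3,\ell_3,\ell_3),\qquad \R^n\to(\ell_4,\ell_6),\qquad \R^n\to(\ell_3,\ell_7).$$
In particular, the colorings of \cite{E} for $\ell_3$ and $\ell_4$ use the least possible numbers of colors.
\end{cor}

These cases are meant as illustrations, and no priority is claimed for the shortest of them; compare \cite{HHL}. The next corollary gives infinitely many exact values.

\begin{cor}\label{cor-simplices}
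Let $k\ge2$. Let $B$ consist of the vertices of two regular simplices with $k$ vertices each, which have the same center, lie in orthogonal subspaces and have different circumradii. Then $B$ is $(2k-1)$-Ramsey but not $2k$-Ramsey.
\end{cor}

For $k=2$ the set $B$ is any rhombus other than a square. The reason behind Theorem \ref{thm-sph} is that every coloring is spherical on some copy of a given set, for instance of a large piece of $\Z^d$.

\begin{thm}\label{thm-radial}
Let $C\subset\R^d$ be of algebraic type and $r\in\N$. There is $n$ such that for every $r$-coloring of $\R^n$ there is an isometric embedding $\iota:C\to\R^n$ for which the color of $\iota(p)$ depends only on $|p|$.
\end{thm}

For general configurations we use the finer invariant
$$T(x)=\sum_{i=1}^n x_i\otimes x_i\in\R\otimes_\Q\R,\qquad x\in\R^n.$$

\begin{thm}\label{thm-tensor}
Let $A_1,\ldots,A_r$ be arbitrary configurations. Then $\R^n\to(A_1,\ldots,A_r)$ for some $n$ if and only if, for some $n$, every $r$-coloring of $\R^n$ of the form $x\mapsto\chi(T(x))$ contains a copy of some $A_i$ in color $i$.
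\end{thm}

All these results come from Theorem \ref{main-thm}, which determines the partitions of a configuration whose classes can be made monochromatic simultaneously. The partition with one class is the case treated in \cite{O}. The use of tensors over $\Q$, and the general plan of passing through a free group, the Hales-Jewett theorem and a group of ultrafilters, should be credited to that work. No result of \cite{O} is assumed here.

To handle several classes we adapt the method of Cao and Shao \cite{CS}. They pass from mixing of pairs to mixing of all orders by an induction that disposes of one coordinate at a time. The recurrence used in the induction has finitely many possible outcomes, and one cannot tell which will occur. So before invoking it they choose IP-generators one after another, in such a way that each outcome has a generator which corrects it (\cite[Lemma 2.13]{CS}, extending a lemma of Kwietniak and Oprocha \cite{KO}).

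In our setting mixing of pairs becomes Lemma \ref{lem-pairs}, and the induction becomes Lemma \ref{lem-orders}. The unpredictable outcome is a Hales-Jewett line. We choose the generators successively so that, for every possible line, its last active generator repairs all the errors at once.

\subsection{The organization of the paper}\
\medskip

Section \ref{sec-pre} collects notation and quoted results. In Section \ref{sec-statement} we state Theorem \ref{main-thm} and derive the results above from it. Section \ref{sec-abelian} solves the problem when the order of the coordinates is ignored. Section \ref{sec-induction} contains the induction that restores the order, and Section \ref{sec-proof} completes the proof. Some remaining questions are in Section \ref{sec-further}.

\section{Preliminaries}\label{sec-pre}

\subsection{Weights}\
\medskip

Let $\Sym$ be the additive group of real symmetric $d\times d$ matrices. For an affine function $\ph:\R^d\to\R$ put
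$$G(\ph)=\nabla\ph\,(\nabla\ph)^{\top}\in\Sym,\qquad |\ph|=\tr G(\ph).$$
The map $p\mapsto(\ph_1(p),\ldots,\ph_n(p))$ is an isometric embedding of $\R^d$ exactly when $\sum G(\ph_i)=I$.

A {\em weight} is a finitely supported $\Q$-valued function $w$ on the set of affine functions. The unit mass at $\ph$ is written $\delta_\ph$. For $p\in\R^d$ put
\begin{gather*}
G(w)=\sum_\ph w(\ph)G(\ph),\qquad T_p(w)=\sum_\ph w(\ph)\,\ph(p)\otimes\ph(p)\in\R\otimes_\Q\R,\\
\pos(w)=\sum_{w(\ph)>0}w(\ph)\,|\ph|,\qquad \ngt(w)=-\sum_{w(\ph)<0}w(\ph)\,|\ph|.
\end{gather*}
If $G(w)=I$, then $\pos(w)=d+\ngt(w)$.

Let $\Q[\R]$ be the group algebra of $(\R,+)$, with basis $X^x$, $x\in\R$. Put
$$\mu_p(w)=\sum_\ph w(\ph)X^{\ph(p)}\in\Q[\R].$$
The weights form a $\Q[\R]$-module under $X^x\delta_\ph=\delta_{\ph+x}$. Each $\mu_p$ is $\Q[\R]$-linear, and $G(X^xw)=G(w)$.

\subsection{Words and the free group}\
\medskip

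Let $\W=\bigsqcup_{n\ge1}\R^n$, a semigroup under concatenation. Let $F$ be the free group on the symbols $y_x$, $x\in\R\setminus\{0\}$, and put $y_0=1$.

We use the following standard facts \cite{HS}. Concatenation extends to the compact space $\beta\W$ of ultrafilters on the discrete set $\W$. The maps $q\mapsto qq'$ and $q\mapsto zq$ are continuous for $q'\in\beta\W$ and $z\in\W$. There is an idempotent $u$ such that $u(\beta\W)u$ is a group with identity $u$.

\begin{lem}\label{lem-transfer}
For every $r$-coloring $\chi$ of $\W$ there is an $r$-coloring $\chi'$ of $F$ with the following property. For all $g_0,\ldots,g_l\in F$ and every finite $D\subset\R^l$, there are $z_0,\ldots,z_l\in\W$ such that
$$\chi(z_0x_1z_1\cdots x_lz_l)=\chi'(g_0y_{x_1}g_1\cdots y_{x_l}g_l)\qquad\text{for all }(x_1,\ldots,x_l)\in D.$$
\end{lem}

\begin{proof}
Extend $\chi$ to a locally constant function on $\beta\W$. Define a homomorphism $\theta:F\to u(\beta\W)u$ by $\theta(y_x)=(uxu)(u0u)^{-1}$, where $x$ and $0$ are words of length one. This formula also holds for $x=0$. Put $\chi'=\chi\circ\theta$. Then
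$$\theta(g_0y_{x_1}g_1\cdots y_{x_l}g_l)=q_0x_1q_1\cdots x_lq_l$$
with $q_i\in\beta\W$ independent of $x_1,\ldots,x_l$.

Replace $q_0,q_1,\ldots,q_l$ by elements of $\W$, in this order. When $q_i$ is replaced, everything to its left is a word, so the product depends continuously on $q_i$. Since $\W$ is dense and $D$ is finite, the replacement can be made without changing any of the colors.
\end{proof}

\subsection{Nilpotent groups}\label{sub-nil}\
\medskip

Write $\gamma_1F=F$ and $\gamma_{j+1}F=[\gamma_jF,F]$. A nilpotent Lie algebra $\mathfrak n$ over $\Q$ defines a group $\exp\mathfrak n$ by the Baker-Campbell-Hausdorff formula.

Let $\mathfrak f$ be the free nilpotent Lie algebra of class $k$ over $\Q$ on the symbols $Y_x$, $x\in\R\setminus\{0\}$, and put $Y_0=0$. By the theorem of Magnus \cite[Chapter 5]{MKS}, the map $y_x\mapsto\exp Y_x$ embeds $F/\gamma_{k+1}F$ in $\widehat F=\exp\mathfrak f$.

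\begin{lem}\label{lem-small}
Let $\mathfrak n$ be a free nilpotent Lie algebra over $\Q$ on finitely many generators $\xi_i$, with the topology inherited from $\mathfrak n\otimes\R$. There is $L$ such that every $g\in\exp\mathfrak n$ is a product of $L$ factors $\exp(q\xi_i)$ with $q\in\Q$. The numbers $q$ can be chosen to tend to $0$ as $g\to1$.
\end{lem}

\begin{proof}
Let $\mathfrak n_j$ be the lower central series. We treat $g\in\exp\mathfrak n_j$ by downward induction on $j$. Fix $j$-fold brackets of generators which form a basis of $\mathfrak n_j/\mathfrak n_{j+1}$. Write each coordinate of $\log g$ in this basis as a product $q_1\cdots q_j$ of rationals, which tend to $0$ when the coordinate does.

Modulo $\exp\mathfrak n_{j+1}$, the group commutator of $\exp(q_1\xi_{i_1}),\ldots,\exp(q_j\xi_{i_j})$ is the exponential of $q_1\cdots q_j$ times the corresponding bracket. Dividing $g$ by the product of these commutators leaves an element of $\exp\mathfrak n_{j+1}$, which tends to $1$ with $g$.
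\end{proof}

\subsection{Two partition theorems}\
\medskip

Let $C$ be a finite set. A {\em line} in $C^H$ is given by a non-empty set $J\subset\{1,\ldots,H\}$ and letters $s_i\in C$ for $i\notin J$. Its points $s(p)$, $p\in C$, are obtained by putting $p$ in all places of $J$.

\begin{thm}[Hales-Jewett \cite{HJ}]\label{HJ}
For every finite $C$ and every $R\in\N$ there is $H$ such that every $R$-coloring of $C^H$ has a monochromatic line.
\end{thm}

The second theorem was conjectured by Fox and Kleitman \cite{FK}. It is needed only for Corollary \ref{cor-simplices}.

\begin{thm}[Schoen-Tacza\l a \cite{ST}]\label{ST}
For every $k$ there is $b_k\in\N$ such that every $(2k-1)$-coloring of $\N$ has a monochromatic solution of $\sum_{i=1}^kx_i-\sum_{i=1}^kx_i'=b_k$. The entries need not be distinct.
\end{thm}

\section{Statements of main results}\label{sec-statement}

\subsection{The main theorem}\
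\medskip

The following notion is due to K\v{r}\'{\i}\v{z} \cite{Kr}.

\begin{de}
Let $\sim$ be an equivalence relation on a configuration $C\subset\R^d$. The pair $(C,\sim)$ is {\em Ramsey} if for every $r$ there is $n$ with the following property. For every $r$-coloring of $\R^n$ there is an isometric embedding $\iota:C\to\R^n$ such that $\iota(p)$ and $\iota(q)$ have the same color whenever $p\sim q$.
\end{de}

\begin{thm}\label{main-thm}
The pair $(C,\sim)$ is Ramsey if and only if there is a weight $w$ such that
\begin{equation}\label{criterion}
G(w)=I\qquad\text{and}\qquad T_p(w)=T_q(w)\ \text{ whenever }p\sim q.
\end{equation}
\end{thm}

\subsection{A lemma}\
\medskip

\begin{lem}\label{lem-alg}
Let $C\subset\R^d$ be of algebraic type, and let $p\sim q$ mean $|p|=|q|$. Then some weight satisfies \eqref{criterion}.
\end{lem}

\begin{proof}
There are affine coordinates $\lambda_1,\ldots,\lambda_d$ on $\R^d$ whose values on $C$ lie in a real number field $K$. Put $\lambda_0=1$, and let $\psi_j$ run over the functions $\lambda_a$ and $\lambda_a+\lambda_b$. The $\psi_j^2$ span the polynomials of degree at most $2$. So $|p|^2=\sum_jc_j\psi_j(p)^2$ on $\R^d$ for some real $c_j$, and then $\sum_j c_jG(\psi_j)=I$.

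Choose a $K$-basis $t_1^2,\ldots,t_m^2$ of $\sum_jKc_j$ consisting of positive numbers, and write $c_j=\sum_ic_{ij}t_i^2$ with $c_{ij}\in K$. Then $|p|^2=\sum_it_i^2f_i(p)$, where $f_i=\sum_jc_{ij}\psi_j^2$ is $K$-valued on $C$. Hence every $f_i$ is constant on each class of $\sim$.

Let $e=\sum\omega_a\otimes\omega_a^*\in K\otimes_\Q K$, where $(\omega_a)$ and $(\omega_a^*)$ are dual bases for the trace form. This is the separability idempotent of $K$. It is symmetric, multiplication sends it to $1$, and $(x\otimes1)e=(1\otimes x)e$ for $x\in K$. Thus $(c_{ij}\otimes1)e$ is symmetric, and we can write it as $\sum_aq_{ija}\,\kappa_{ija}\otimes\kappa_{ija}$ with $q_{ija}\in\Q$ and $\kappa_{ija}\in K$. It follows that
$$\sum_aq_{ija}\kappa_{ija}^2=c_{ij},\qquad \sum_aq_{ija}\,(\kappa_{ija}x)\otimes(\kappa_{ija}x)=(c_{ij}x^2\otimes1)e\quad(x\in K).$$
Put $w=\sum_{i,j,a}q_{ija}\,\delta_{t_i\kappa_{ija}\psi_j}$. Then $G(w)=\sum_jc_jG(\psi_j)=I$, and
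$$T_p(w)=\sum_i(t_i\otimes t_i)(f_i(p)\otimes1)e$$
is constant on each class.
\end{proof}

\subsection{Consequences}\
\medskip

Theorem \ref{thm-radial} is the combination of Theorem \ref{main-thm} and Lemma \ref{lem-alg}.

\begin{proof}[Proof of Theorem \ref{thm-sph}]
Clearly (1) implies (2). For an isometric embedding $\iota$, the function $|\iota(a)|^2-|a|^2$ is the restriction of an affine function, so (2) implies (3).

Assume (3). By compactness, finitely many pairs $(i_1,\lambda_1),\ldots,(i_m,\lambda_m)$ suffice for all colorings of $\R$. Let $A_{i_j}\subset\R^{d_j}$. In $\R^{d_1}\times\cdots\times\R^{d_m}\times\R^m$ put
$$p_j(a)=(0,\ldots,0,a,0,\ldots,0;e_j),\qquad a\in A_{i_j},$$
with $a$ in the $j$-th block. The set $C$ of all these points is of algebraic type. There is a linear function $\lambda$ such that $f(p)=|p|^2+\lambda(p)$ satisfies $f(p_j(a))=|a|^2+\lambda_j(a)$ for all $j$ and $a$.

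Up to a constant, $f$ is the squared distance from a point. Apply Theorem \ref{thm-radial} to a translate of $C$. For large $n$, every $r$-coloring of $\R^n$ has a copy of $C$ on which it equals $\chi\circ f$, for some $r$-coloring $\chi$ of $\R$. By the choice of the pairs, for some $j$ the copy of $p_j(A_{i_j})$ has color $i_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tensor}]
Only the sufficiency needs proof. By compactness there is a finite $C\subset\R^n$ which contains a copy of some $A_i$ in color $i$ for every coloring $\chi\circ T$. Let $p\sim q$ mean $T(p)=T(q)$. The weight which gives mass $1$ to each coordinate function satisfies \eqref{criterion}, so Theorem \ref{main-thm} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lines}]
We check (3). For $\ell_m$ it asks for the values of some $t^2+\beta t+\alpha$ at $m$ consecutive integers. Using $t^2+\alpha$ and $t^2+t+\alpha$, we see that any translate of the following sets will do:
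$$\ell_3:\ \{0,1\},\{0,2\};\qquad \ell_4:\ \{0,2\},\{0,1,4\};\qquad \ell_6:\ \{0,2,6\};\qquad \ell_7:\ \{0,1,4,9\}.$$
In each case suppose that a coloring violates (3).

For $(\ell_3,\ell_3,\ell_3)$, rescaling by $3$ gives a $3$-coloring of $\Z$ with no monochromatic solution of $x+z-2y=6$. Integers at distance $3$ or $6$ have different colors. So the coloring has period $9$, and a color class contains integers $a_0,a_1,a_2$ with $a_j\equiv j\pmod 3$. The numbers $a_0+a_1+a_2-3a_j$ represent all multiples of $3$ modulo $9$, including $6$. Changing one term by a multiple of $9$ gives a monochromatic solution, a contradiction.

For $(\ell_4,\ell_6)$, call the colors red and blue. If $x\in\Z$ is red, then $x\pm2$ are blue, so $x-4$ is red. There are red integers of both parities. Hence there are two adjacent residue classes modulo $4$ whose sufficiently negative members are all red. They contain a translate of $\{0,1,4\}$, a contradiction.

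For $(\ell_3,\ell_7)$, red integers are at least $3$ apart. If $x$ is red, then $x-2$, $x-1$, $x+2$ are blue, so $x+7$ is red. Hence the red integers occupy at most two residues modulo $7$. Any two residues lie in a translate of $\{3,5,6\}$. The corresponding translate of $\{0,1,4,9\}$ is blue, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-simplices}]
The set $B$ is of algebraic type. Its only affine dependence says that the two simplices have the same center. So the tuples in (3) are exactly the real solutions of
$$\sum_{i=1}^kx_i-\sum_{i=1}^kx_i'=b,$$
where $b\neq0$ is $k$ times the difference of the squared circumradii. After rescaling, Theorem \ref{ST} gives a monochromatic solution for every $(2k-1)$-coloring of $\R$.

Now color $x$ by $\lfloor kx/b\rfloor\bmod 2k$. In a monochromatic tuple each $(x_i-x_i')/b$ is at distance less than $1/k$ from $2\Z$, so these numbers cannot add up to $1$.
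\end{proof}

\section{The abelian case}\label{sec-abelian}

If $w$ comes from an isometric embedding, then $\mu_p(w)$ records the coordinates of the image of $p$ without their order. We show that these records can be made equal on each class, at the price of an arbitrarily small negative part.

From now on $k=|C|-1$. The case $|C|=1$ is trivial, so we assume $k\ge1$.

\begin{prop}\label{prop-abelian}
Suppose that some weight satisfies \eqref{criterion}. Then for every $\tau>0$ there is a weight $w$ such that $G(w)=I$, $\ngt(w)<\tau$, and $\mu_p(w)=\mu_q(w)$ whenever $p\sim q$.
\end{prop}

\begin{proof}
Let $w_0$ satisfy \eqref{criterion}.

\medskip
\noindent{\bf Step 1.} {\em Making the negative part small.}
\medskip

Let $\ph_1,\ldots,\ph_m$ be a basis of the $\Q$-span of the support of $w_0$. Over $\Q$ write
$$\sum_\ph w_0(\ph)\,\ph\otimes\ph=\sum_{i,j}P_{ij}\,\ph_i\otimes\ph_j$$
with $P$ rational and symmetric. This tensor determines $G(w_0)$ and all $T_p(w_0)$. If $B$ is the matrix with columns $\nabla\ph_i$, then $BPB^\top=I$.

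Let $\Pi$ be the orthogonal projection of $\R^m$ onto $\ker B$. The form $P$ is positive definite on $\operatorname{im}B^\top=\ker\Pi$. By compactness of the unit sphere, $P+t\Pi$ is positive definite for some $t>0$. Take $\ep>0$ small and a rational symmetric matrix $N$ sufficiently close to $t\Pi+\ep I$. Then $N$ and $P+N$ are positive definite, and $\tr BNB^\top<\tau$ because $B\Pi=0$.

A rational positive definite matrix is a positive rational combination of matrices $aa^\top$ with $a\in\Q^m$. Apply this to both terms of $P=(P+N)-N$, and associate to $a$ the function $\sum a_i\ph_i$. We get a weight $w_1$ which satisfies \eqref{criterion} and has $\ngt(w_1)<\tau$.

\medskip
\noindent{\bf Step 2.} {\em Removing the other moments.}
\medskip

Put $k'=\max(k,2)$. For every $\ep>0$ there are finitely many rationals $c_j,t_j$ with
$$\sum_jc_jt_j^l=\begin{cases}1,&l=2,\\0,&0\le l\le k',\ l\ne2,\end{cases}\qquad\text{and}\qquad\sum_{c_j<0}|c_j|t_j^2\le\ep.$$
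Indeed, put the masses $\frac1{2\eta^2},-\frac1{\eta^2},\frac1{2\eta^2}$ at $-\eta,0,\eta$, where $\eta$ is a small rational. The moments are then correct up to $O(\eta^2)$. Inverting a Vandermonde matrix, we correct them exactly by masses of size $O(\eta^2)$ at $0,1,\ldots,k'$.

Let $w_2=\sum_{\ph,j}w_1(\ph)c_j\delta_{t_j\ph}$. It satisfies \eqref{criterion}, and for small $\ep$,
$$\ngt(w_2)\le(1+\ep)\ngt(w_1)+\ep\pos(w_1)<\tau.$$
For $0\le l\le k$, the tensor $\sum_\ph w_2(\ph)\ph(p)^{\otimes l}$ is constant on each class, since it vanishes unless $l=2$.

All the $\mu_p(w_2)$ are supported on a group $\Lambda=\Z h_1\oplus\cdots\oplus\Z h_s\subset\R$. We view them as Laurent polynomials in $X^{h_1},\ldots,X^{h_s}$. The $h_i$ are independent over $\Q$. So for $p\sim q$ the equality of the tensors says that all derivatives of order at most $k$ of $\mu_p(w_2)-\mu_q(w_2)$ vanish at $(1,\ldots,1)$. That is,
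\begin{equation}\label{ideal}
\mu_p(w_2)-\mu_q(w_2)\in(X^{h_1}-1,\ldots,X^{h_s}-1)^{k+1}.
\end{equation}

\medskip
\noindent{\bf Step 3.} {\em Correcting and averaging.}
\medskip

Fix $p\in C$ and real numbers $a_q$, $q\in C\setminus\{p\}$. Choose affine functions $\psi_q$ with $\psi_q(q)=0$ and $\psi_q(p)=a_q$. The weight
$$\theta=\sum_{S\subset C\setminus\{p\}}(-1)^{k-|S|}\,\delta_{\sum_{q\in S}\psi_q}$$
has $\mu_p(\theta)=\prod_{q\ne p}(X^{a_q}-1)$ and $\mu_q(\theta)=0$ for $q\ne p$. Thus any product of $k$ factors $X^a-1$ can be added at $p$ without affecting the other points.

Choose a representative in each class, and write $p^*$ for the representative of $p$. In \eqref{ideal} there is one factor to spare. Hence there are weights $\theta_1,\ldots,\theta_s$ such that
$$w_3=w_2+\sum_{i=1}^s(X^{h_i}-1)\theta_i$$
satisfies $\mu_p(w_3)=\mu_{p^*}(w_2)$ for all $p\in C$.

Put $\Phi=\prod_{i=1}^s\big(\frac1M\sum_{j=0}^{M-1}X^{jh_i}\big)$ and $w=\Phi w_3$. Then $G(w)=I$, and $\mu_p(w)$ is constant on each class. The absolute values of the coefficients of $\Phi\cdot(X^{h_i}-1)$ add up to $2/M$. Therefore $\ngt(w)\le\ngt(w_2)+O(1/M)$, which is less than $\tau$ for large $M$.
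\end{proof}

\section{The induction from pairs to all orders}\label{sec-induction}

\subsection{Notations}\
\medskip

Let $\Gamma=F^C\times\Sym$. The components of $g\in\Gamma$ are written $g_p$, $p\in C$, and $G(g)$. An affine function $\ph$ defines the {\em column}
$$[\ph]=\big((y_{\ph(p)})_{p\in C},\,G(\ph)\big).$$
An element $g\in F$ defines the {\em constant} $((g,\ldots,g),0)$, which we also call $g$.

Let $\Sigma$ be the monoid generated by the columns and the constants. These are the elements to which Lemma \ref{lem-transfer} applies; inverses of columns are not allowed. For $\sigma\in\Sigma$ the matrix $G(\sigma)$ is positive semidefinite, and $|\sigma|=\tr G(\sigma)$ is the {\em cost} of $\sigma$. For $g\in\Gamma$ put
$$\|g\|=\inf\{|a|+|b|:\ a,b\in\Sigma,\ g=b^{-1}a\}\in[0,\infty].$$
Clearly $\|g^{-1}\|=\|g\|$, and $\|\sigma\|\le|\sigma|$ for $\sigma\in\Sigma$. Let $Z=(\gamma_{k+1}F)^C\times\{0\}$. The group $\Gamma/Z$ is nilpotent of class at most $k$.

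\subsection{Two coordinates}\
\medskip

\begin{lem}\label{lem-pairs}
Let $p\ne q$ be points of $C$, let $g,g'\in F$ and $\ep>0$. There is $\sigma\in\Sigma$ with $\sigma_p=g$, $\sigma_q=g'$ and $|\sigma|<\ep$.
\end{lem}

\begin{proof}
The pairs $(g,g')$ for which this holds for all $\ep$ form a monoid containing the diagonal. Given $x,x'\in\R$, put $x_i=x+i(x'-x)/M$. Let $\ph_i$ be the affine function with $\ph_i(p)=x_i$, $\ph_i(q)=x_{i+1}$ and gradient parallel to $q-p$. Then
$$\sigma=[\ph_0]\,y_{x_1}^{-1}\,[\ph_1]\,y_{x_2}^{-1}\cdots y_{x_{M-1}}^{-1}\,[\ph_{M-1}]$$
has $\sigma_p=y_x$, $\sigma_q=y_{x'}$ and $|\sigma|=O(1/M)$. So the monoid contains $(y_x,1)$ and $(1,y_x)$. Multiplying by the constant $y_x^{-1}$ gives their inverses. Hence the monoid is $F\times F$.
\end{proof}

\subsection{All coordinates}\
\medskip

\begin{lem}\label{lem-orders}
For all $g\in\Gamma$ and $z\in Z$, one has $\|gz\|=\|g\|$.
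\end{lem}

\begin{proof}
Fix $p\in C$. For $S\subset C\setminus\{p\}$, let $N_S$ be the set of $h\in F$ for which there are $a,b\in\Sigma$ of arbitrarily small cost with
$$G(a)=G(b),\qquad a_p=h,\quad b_p=1,\qquad a_q=b_q\ \ (q\in S).$$
Pairs $(a,b)$ can be multiplied, and $(bh^{-1},ah^{-1})$ serves for $h^{-1}$. So $N_S$ is a subgroup. Constants show that $N_\emptyset=F$.

Let $q\notin S\cup\{p\}$, $h\in N_S$ and $f\in F$, and take $a,b$ as above. By Lemma \ref{lem-pairs} there is $c\in\Sigma$ of arbitrarily small cost with $c_q=b_q^{-1}$ and $c_p=f$. The elements $acb$ and $bca$ have the same matrix and agree on $S$. At $q$ both equal $a_q$. At $p$ they equal $hf$ and $fh$. Multiplying both on the right by the constant $(fh)^{-1}$, we get $hfh^{-1}f^{-1}\in N_{S\cup\{q\}}$. After $k$ such steps, $N_{C\setminus\{p\}}\supset\gamma_{k+1}F$.

Thus $\|z\|=0$ if $z\in Z$ has only one non-trivial component. For such $z$ and $g=b^{-1}a$ with $a,b\in\Sigma$, write $aza^{-1}=b_1^{-1}a_1$ with $a_1,b_1\in\Sigma$ of arbitrarily small cost. Then $gz=(b_1b)^{-1}(a_1a)$, so $\|gz\|\le\|g\|$. Such elements $z$ generate $Z$ and are closed under inversion, and the lemma follows.
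\end{proof}

\subsection{Common denominators}\
\medskip

\begin{lem}\label{lem-ore}
For $g,g'\in\Gamma$, one has $\|gg'\|\le2^{k+1}(\|g\|+\|g'\|)$. Consequently, there are constants $c(k,l)$ such that whenever $\|g_1\|,\ldots,\|g_l\|<\delta$:
\begin{enumerate}
\item $\|g_1\cdots g_l\|<c(k,l)\delta$;
\item there is $b\in\Sigma$ with $|b|<c(k,l)\delta$ and $bg_1,\ldots,bg_l\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=b^{-1}a$ and $g'=b'^{-1}a'$ with $a,b,a',b'\in\Sigma$. We use Mal'cev's semigroup identity \cite{M}. Put
$$u_0=a,\quad v_0=b',\qquad u_{j+1}=u_jv_j,\quad v_{j+1}=v_ju_j.$$
The element $u_{j+1}v_{j+1}^{-1}$ is the commutator of $u_jv_j^{-1}$ and $v_j$, so $u_k\equiv v_k$ modulo $Z$. These are words of length $2^k$ in $a$ and $b'$. One ends with $a$ and the other with $b'$.

Hence $Pa\equiv Rb'$ for some $P,R\in\Sigma$ with $|P|+|R|\le2^{k+1}(|a|+|b'|)$. Then $gg'\equiv(Pb)^{-1}(Ra')$ modulo $Z$, and Lemma \ref{lem-orders} gives the inequality.

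Part (1) follows by induction. For (2), suppose that $b$ serves for $g_1,\ldots,g_{l-1}$. By the inequality there is $b'\in\Sigma$ with $b'bg_l\in\Sigma$ and $|b'|<2^{k+1}(|b|+\delta)$. Then $b'b$ serves for $g_1,\ldots,g_l$.
\end{proof}

\subsection{Rational powers}\
\medskip

Let $\widehat\Gamma=\widehat F^C\times\Sym$. It is the group of the rational nilpotent Lie algebra $\mathfrak f^C\oplus\Sym$, and it contains $\Gamma/Z$. Let $\widehat\Sigma$ be the monoid generated by the positive rational powers of columns and by the constants from $\widehat F$. Define the cost and $\|\cdot\|$ on $\widehat\Gamma$ as before, using $\widehat\Sigma$. Lemma \ref{lem-ore} holds in $\widehat\Gamma$ with the same proof, the congruences being equalities.

For $\mu\in\Q[\R]$ let $\overline\mu\in\mathfrak f$ be its image under the linear map $X^x\mapsto Y_x$. For a weight $w$ put
$$E(w)=\big((\exp\overline{\mu_p(w)})_{p\in C},\,G(w)\big)\in\widehat\Gamma.$$
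The map $w\mapsto\log E(w)$ is $\Q$-linear, and $E(\delta_\ph)=[\ph]$.

\begin{prop}\label{prop-lift}
For all $\ep,M>0$ there is $\tau>0$ with the following property. If $\pos(w)\le M$ and $\ngt(w)\le\tau$, then $E(w)=\beta^{-1}\alpha$ for some $\alpha,\beta\in\widehat\Sigma$ with $|\beta|<\ep$.
\end{prop}

\begin{proof}
First let $w\ge0$. In the free nilpotent group of class $k$ over $\Q$ on symbols $\xi_\ph$, indexed by the support of $w$,
$$\exp\Big(\sum_\ph w(\ph)\xi_\ph\Big)\Big(\prod_\ph\exp\frac{w(\ph)\xi_\ph}m\Big)^{-m}\longrightarrow1\qquad(m\to\infty).$$
Apply Lemma \ref{lem-small}, substitute $\log[\ph]$ for $\xi_\ph$, and use Lemma \ref{lem-ore}(1). We obtain
\begin{equation}\label{positive}
E(w)=z\sigma,\qquad\sigma\in\widehat\Sigma,\quad|\sigma|=\pos(w),\quad\|z\|\text{ arbitrarily small}.
\end{equation}
In particular, $\|E(qw)\|\le2^{k+1}|q|\pos(w)$ for all $w\ge0$ and $q\in\Q$.

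Next take the free nilpotent group of class $k$ on two symbols $\xi,\eta$. Let $L$ be the number given by Lemma \ref{lem-small}; it depends only on $k$. Let $\delta>0$. There is a rational $\tau>0$, depending only on $k$ and $\delta$, such that $\exp(\xi-\tau\eta)\exp(-\xi)$ is a product of $L$ factors $\exp(q\xi)$ or $\exp(q\eta)$ with $|q|\le\delta$.

Now let $w$ be as in the statement, with positive and negative parts $w_+$ and $w_-$. Substitute $\log E(w_+)$ for $\xi$ and $\log E(w_-/\tau)$ for $\eta$. Then $E(w)E(w_+)^{-1}$ is a product of $L$ factors, each of which has $\|\cdot\|$ at most $2^{k+1}\delta\max(M,1)$.

Write $E(w_+)=z\sigma$ as in \eqref{positive}. If $\delta$ is small enough in terms of $k$, $\ep$ and $M$, then Lemma \ref{lem-ore}(1) gives $\|E(w)\sigma^{-1}\|<\ep$. So $E(w)\sigma^{-1}=\beta^{-1}\alpha'$ with $\alpha',\beta\in\widehat\Sigma$ and $|\beta|<\ep$. Take $\alpha=\alpha'\sigma$.
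\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-proof}

\subsection{Necessity}\
\medskip

This is the coloring argument of \cite{E}, applied to $T$. Suppose that no weight satisfies \eqref{criterion}. As $w$ ranges over the weights with $G(w)=I$, the vectors $(T_p(w)-T_q(w))_{p\sim q}$ form an affine $\Q$-subspace which misses $0$. So there are $\Q$-linear maps $f_{pq}:\R\otimes_\Q\R\to\Q$ with
$$\sum_{p\sim q}f_{pq}\big(T_p(w)-T_q(w)\big)=1\qquad\text{whenever }G(w)=I.$$
After zero coordinates are appended, an isometric embedding $\iota:C\to\R^n$ extends to an affine isometric embedding of $\R^d$. Its coordinate functions define a weight with $G(w)=I$ and $T_p(w)=T(\iota(p))$ for $p\in C$.

Let $N$ be the number of pairs $p\sim q$, and color $x\in\R^n$ by
$$\big(\lfloor Nf_{pq}(T(x))\rfloor\bmod2N\big)_{p\sim q}.$$
If every class of $\iota(C)$ were monochromatic, each of the $N$ terms of the sum would be at distance less than $1/N$ from $2\Z$. The sum could not be $1$. The number of colors does not depend on $n$, so $(C,\sim)$ is not Ramsey.

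\subsection{Sufficiency}\
\medskip

Assume \eqref{criterion} and fix $r$. Write $\bar p$ for the class of $p$. Let $H$ be given by Theorem \ref{HJ} for the alphabet $C$ and $r^{|C|}$ colors. Let $\ep>0$ be small in terms of $k$ and $H$, as specified in Step 2.

\medskip
\noindent{\bf Step 1.} {\em An element close to $\Sigma$ for every line.}
\medskip

Let $\tau$ be given by Proposition \ref{prop-lift} for $\ep$ and $M=H(d+1)$. By Proposition \ref{prop-abelian} there is a weight $w$ with $G(w)=I$ and $\ngt(w)<\min(1,\tau/H)$, such that $\mu_p(w)$ depends only on $\bar p$. Denote this element by $\mu_{\bar p}$.

For $s\in C^H$ and a class $\nu$, put
$$R(s,\nu)=\exp\sum_{i=1}^H\big(\overline{\mu_\nu}-\overline{\mu_{\bar s_i}}\big)\in\widehat F.$$
For a line $\LL$, given by $J$ and $(s_i)_{i\notin J}$, put
$$w_\LL=(H-|J|)\,w-\sum_{i\notin J}\mu_{\bar s_i}\,\delta_0.$$
The sum on the right is supported on constant functions. Therefore
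$$G(w_\LL)=(H-|J|)I,\qquad\pos(w_\LL)\le M,\qquad\ngt(w_\LL)\le\tau.$$
In $R(s(p),\bar p)$ the terms with $i\in J$ vanish, so $R(s(p),\bar p)=E(w_\LL)_p$. Proposition \ref{prop-lift} gives $E(w_\LL)=\beta_\LL^{-1}\alpha_\LL$ with $\alpha_\LL,\beta_\LL\in\widehat\Sigma$ and $|\beta_\LL|<\ep$.

We now clear denominators. For $m\in\N$ let $D_m$ be the automorphism of $\widehat F$ induced by $Y_x\mapsto mY_x$. Let it act on $\widehat\Gamma$ componentwise, multiplying the matrix by $m$. It sends $[\ph]^q$ to $[\ph]^{mq}$. By Lemma \ref{lem-small}, each element of $\widehat F$ is a product of rational powers of the $y_x$. So for a sufficiently divisible $m$, all $D_mR(s,\nu)$ lie in $F/\gamma_{k+1}F$, and all $D_m\alpha_\LL$ and $D_m\beta_\LL$ are images of elements of $\Sigma$.

Fix such an $m$, and choose lifts $\rho(s,\nu)\in F$ of $D_mR(s,\nu)$. By Lemma \ref{lem-orders}, for every line $\LL$,
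\begin{equation}\label{line}
\big((\rho(s(p),\bar p))_{p\in C},\ (H-|J|)mI\big)=e_\LL\,v_\LL,\qquad v_\LL\in\Sigma,\quad\|e_\LL\|<\ep m.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\em Preparing the generators.}
\medskip

We choose $b^1,\ldots,b^H\in\Sigma$ one after another. Given $b^j$ and a line $\LL$, let $b^j_\LL$ be $b^j$ if $j\in J$, and the constant $b^j_{s_j}$ if $j\notin J$.

Suppose that $b^1,\ldots,b^{i-1}$ have been chosen. For each line $\LL$ with $\max J=i$, the element $b^{i-1}_\LL\cdots b^1_\LL e_\LL$ is already defined. By Lemma \ref{lem-ore} we can choose $b^i\in\Sigma$ such that
\begin{equation}\label{prepared}
b^i\,b^{i-1}_\LL\cdots b^1_\LL\,e_\LL\in\Sigma\qquad\text{for every line $\LL$ with }\max J=i.
\end{equation}
There are at most $(k+2)^H$ lines. So by induction on $i$, the same lemma lets us keep $|b^i|\le c_1\ep m$, where $c_1$ depends only on $k$ and $H$. We take $\ep=1/c_1$.

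Then $\tr G(b^i)\le m$, so $mI-G(b^i)$ is positive semidefinite. Hence there is a product of columns $a^i$ with
\begin{equation}\label{padding}
G(a^i)+G(b^i)=mI.
\end{equation}
Define $a^j_\LL$ in the same way as $b^j_\LL$, and put
$$\sigma_\LL=a^1_\LL\cdots a^H_\LL\ b^H_\LL\cdots b^1_\LL\ e_\LL v_\LL.$$
By \eqref{prepared}, $\sigma_\LL\in\Sigma$ for every line. By \eqref{line} and \eqref{padding},
$$G(\sigma_\LL)=|J|\,mI+(H-|J|)\,mI=HmI,$$
which does not depend on the line. Moreover $(\sigma_\LL)_p=W(s(p),\bar p)$, where
$$W(s,\nu)=a^1_{s_1}\cdots a^H_{s_H}\ b^H_{s_H}\cdots b^1_{s_1}\ \rho(s,\nu)\in F.$$
No coloring has been used so far.

\medskip
\noindent{\bf Step 3.} {\em Choosing the line.}
\medskip

Suppose that for every $n$ there is an $r$-coloring $\chi_n$ of $\R^n$ in which no copy of $C$ has all its classes monochromatic. Color $x\in\R^n\subset\W$ by $\chi(x)=\chi_n(x/\sqrt{Hm})$, and let $\chi'$ be given by Lemma \ref{lem-transfer}.

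Color $s\in C^H$ by the vector $\big(\chi'(W(s,\nu))\big)_\nu$. This uses at most $r^{|C|}$ colors, so there is a monochromatic line $\LL$. For $p\sim q$ we get
$$\chi'\big((\sigma_\LL)_p\big)=\chi'\big(W(s(p),\bar p)\big)=\chi'\big(W(s(q),\bar p)\big)=\chi'\big((\sigma_\LL)_q\big).$$

Write $\sigma_\LL=g_0[\ph_1]g_1\cdots[\ph_l]g_l$ with constants $g_i$. By Lemma \ref{lem-transfer} there are words $z_0,\ldots,z_l$ such that the $\chi$-color of
$$\kappa(p)=z_0\,\ph_1(p)\,z_1\cdots\ph_l(p)\,z_l$$
is $\chi'((\sigma_\LL)_p)$ for every $p\in C$. All the words $\kappa(p)$ have the same length $n$. Since $\sum G(\ph_i)=HmI$, the map $p\mapsto\kappa(p)/\sqrt{Hm}$ is an isometric embedding of $C$ in $\R^n$. Its classes are monochromatic for $\chi_n$. This contradiction proves the theorem. \qed

\section{Further discussions}\label{sec-further}

Theorem \ref{thm-sph} turns a geometric problem into a problem on the real line, but it does not solve every instance of the latter. By \cite{E} and Corollary \ref{cor-lines}, the least number of colors that avoids $\ell_m$ in all dimensions is $4$ for $m=3$, is $3$ for $m=4$, and is $2$ for $m\ge6$. For $m=5$ it is $3$ if every $2$-coloring of $\R$ contains a monochromatic set
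$$\{x+4-2y,\ x+1-y,\ x,\ x+1+y,\ x+4+2y\},$$
and $2$ otherwise. We have not decided which case occurs. Likewise, the largest $m$ such that $\R^n\to(\ell_3,\ell_m)$ for some $n$ lies between $7$ and $19$. It is determined by spherical colorings, but we do not know its value.

\medskip

Because of Lemma \ref{lem-transfer}, the proof gives no explicit bound on the dimension. It would be interesting to know how large $n$ must be in Theorem \ref{thm-radial}, already for $C=\{-N,\ldots,N\}^2$ and two colors.

\end{document}
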